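\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\w}{\wedge}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

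\begin{document}

\title[Fano varieties of alternating forms]{Fano varieties of alternating forms:\\ a Torelli theorem and the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An alternating $k$-form $\omega$ in $n+1$ variables defines a subscheme $X_\omega$ of the Grassmannian $G(k-1,n+1)$. For $k=3$ and general $\omega$ it is a Fano congruence of lines of index $3$. Let $n\ge6$ and $3\le k\le n-2$. We prove that, whenever $X_\omega$ has the expected dimension, the abstract scheme $X_\omega$ determines $\omega$ up to a change of coordinates, its automorphisms are linear, and its deformations come from those of $\omega$. This holds in every characteristic and with no condition on the singularities.

Over $\CC$ we also classify the smooth subvarieties in the component of the Hilbert scheme containing the $X_\omega$. Apart from the $X_\omega$ there are exactly two families, both lying in symplectic Grassmannians.
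\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $n+1$ over an algebraically closed field $\KK$, and let $\omega\in\bw^kV^*$. The subspaces $\langle u_1,\dots,u_{k-1}\rangle$ with $\omega(u_1,\dots,u_{k-1},\cdot)=0$ form a closed subscheme $X_\omega$ of $\GG=G(k-1,V)$. We call $\omega$ \emph{regular} if $X_\omega$ has the expected dimension $(k-2)(n+2-k)$. In that case $X_\omega$ is a local complete intersection with dualising sheaf $\OO(-k)$. We do not require it to be smooth, irreducible or reduced.

For $k=3$ these are the congruences of lines studied by De Poi, Faenzi, Mezzetti and Ranestad \cite{DFMR}, and regularity is their condition (GC4). In characteristic zero and for $n\ge6$, they prove that $[\omega]\mapsto[X_\omega]$ identifies the regular $3$-forms, up to scalars, with a dense open subset of a component $\HH$ of the Hilbert scheme \cite[Theorem 5.1]{DFMR}. (Their proof and their dimension count concern the Hilbert scheme of $\GG$. For that of the Pl\"ucker space, see Corollary \ref{plucker}.) This result does not say whether $X_\omega$ remembers its embedding in $\GG$, whether it has deformations that leave $\GG$, or which other varieties occur in $\HH$.

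We treat these questions for all $n\ge6$ and $3\le k\le n-2$. Our first result is that the stack of regular forms is an open substack of the stack of Gorenstein Fano schemes, already over $\ZZ$ (Theorem \ref{torelli}). In particular, every isomorphism $X_\omega\simeq X_{\omega'}$ is induced by a unique projectivity, which takes $[\omega]$ to $[\omega']$. In the degrees left out, forms are classified by a rank. The remaining case $(k,n)=(3,5)$ is a true exception, by \cite[Theorem 5.1]{DFMR}.

Our second result determines the \emph{smooth members} of $\HH$ over $\CC$, that is, the smooth subvarieties it parametrises (Theorem \ref{hilbert}). They are all of the form $X_\omega$, with two exceptions. For $k=3$ and $n$ even one must add the isomorphic projections of the $X_\omega$ from a point. For $k=4$ and $n$ odd one must add a family of subvarieties of a symplectic Grassmannian, none of which is isomorphic to an $X_\omega$. So for $3$-forms every smooth member of $\HH$ is isomorphic to some $X_\omega$, while for $4$-forms this is false.

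Several related results are known. Bernardara, Fatighenti and Manivel \cite{BFM} studied the Picard group and the Hodge structure of the smooth $X_\omega$. For $k=3$ and $n=6,7$ the general $X_\omega$ is, respectively, the adjoint variety of $G_2$ and a variety of reductions of Iliev and Manivel \cite{IM}. The extension of isomorphisms or automorphisms to an ambient homogeneous space has been studied for general linear sections of small codimension of $G(2,V)$ \cite{PV}, for hyperplane sections \cite{BM}, and for Mukai varieties \cite{Mu,DM,BKM}. Here the codimension of $X_\omega$ is unbounded, and for $k=3$ it is half the dimension of $\GG$. The symplectic model of the $G_2$-variety, and the bundles that define our two exceptional families, appear in \cite[\S3]{Fr}. Limits cut out by excess bundles are used, for other zero loci of trivectors, in \cite{DHOV}.

As in Mukai's method, we recover the embedding by proving that the tautological bundle is unique. In place of a K3 section we use the Kawamata--Viehweg theorem. Singular schemes and positive characteristic are then reached by an extension argument in codimension one.

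Section \ref{zero} contains the cohomological facts that we need. The Torelli theorem is proved in Section \ref{sect:torelli}, and Section \ref{sect:hilbert} treats the Hilbert scheme and ends with an open problem.

\subsection{Notation}
Throughout, $n\ge6$ and $3\le k\le n-2$. We put
\[
N=n+1,\qquad r=k-1,\qquad q=N-r,\qquad d=(r-1)q.
\]
Thus $r\ge2$, $q\ge4$, and $q\ge5$ if $r=2$. On $\GG=G(r,V)$ we have the subbundle $\UU$ of rank $r$, its dual $\E$, and the quotient bundle $\QQ$ of rank $q$. We write $h=c_1(\E)$, and keep the same symbols for restrictions and pull-backs. Projective spaces parametrise lines.

We have $H^0(\QQ^*(1))=\bw^kV^*$, and $X_\omega$ is the zero scheme of $\omega$. Its expected dimension is $d$. The contraction of $\omega$ with $v\in V$ is $\omega(v)$. We denote by $\RR\subset\p(\bw^kV^*)$ the open set of regular forms. It is defined over $\ZZ$, and is nonempty in every characteristic because $\QQ^*(1)$ is globally generated. The $X_\omega$ form a flat family over $\RR$, which gives a morphism $\rho\colon\RR\to\Hilb(\GG)$. Over $\CC$, the closure of its image is $\HH$.

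\section{The scheme $X_\omega$ as a zero locus}\label{zero}

\subsection{Cohomology of tautological bundles}
In this subsection the characteristic is arbitrary. The Koszul complex of $\omega$ has terms
\[
\mathcal K_p=\bw^p(\QQ(-1))\simeq(\bw^{q-p}\QQ^*)(1-p),\qquad 0\le p\le q.
\]
Let $\mathbb F\to\GG$ be the bundle of complete flags $\UU_1\subset\dots\subset\UU_r=\UU$, and let $\ell_i=(\UU_i/\UU_{i-1})^*$. For $\alpha_1\ge\dots\ge\alpha_r$, let $\E_\alpha$ be the direct image of $\bigotimes\ell_i^{\alpha_i}$. The higher direct images vanish by Kempf's theorem.

\begin{lemma}\label{acyclic}
Assume $\alpha_r\ge-1$ and $q\ge2\alpha_{r-1}-\alpha_r+2$. Then $\mathcal K_p\otimes\E_\alpha$ has no cohomology for $\alpha_r+1\le p\le q$.
\end{lemma}

\begin{proof}
Forgetting $\UU_r$ makes $\mathbb F$ a $\p^q$-bundle, with relative cotangent bundle $\Omega=\QQ^*\otimes\ell_r^{-1}$. We must compute the cohomology of
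\[
\Omega^{q-p}\otimes\ell_r^{\,t}\otimes\bigotimes_{i<r}\ell_i^{\alpha_i+1-p},\qquad t=\alpha_r+q+1-2p.
\]
Since $-p\le t\le q-p$, Bott's formula for $\p^q$, which holds in every characteristic, gives the result unless $t=0$. If $t=0$, the only direct image is $\bigotimes_{i<r}\ell_i^{\alpha_i+1-p}$, and $2p\ge2\alpha_{r-1}+3$. Hence $-q\le\alpha_{r-1}+1-p\le-1$. This line bundle is therefore acyclic on the fibres $\p^{q+1}$ of the map forgetting $\UU_{r-1}$.
\end{proof}

\begin{prop}\label{coho}
The scheme $X_\omega$ is never empty. If $\omega$ is regular, then $\dim\omega(V)=N$, and the following bundles have no higher cohomology on $X_\omega$ and the indicated sections:
\[
\begin{array}{c|cccccc}
&\OO&\E&\End\E&\OO(1)&\QQ^*(1)&T_\GG\\ \hline
H^0&\KK&V^*&\KK&\bw^rV^*/\omega(V)&\bw^kV^*/\langle\omega\rangle&\mathfrak{pgl}(V)
\end{array}
\]
\end{prop}

\begin{proof}
The bundles $\OO$, $\E$, $(\End\E)/\OO$, $\OO(1)$, $\E(1)$ have weights
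\[
(0,\dots,0),\quad(1,0,\dots,0),\quad(1,0,\dots,0,-1),\quad(1,\dots,1),\quad(2,1,\dots,1),
\]
and Lemma \ref{acyclic} applies to each. In particular the Koszul complex has nonzero hypercohomology, so $X_\omega\ne\emptyset$.

For regular $\omega$ the Koszul complex resolves $\OO_{X_\omega}$, and the first three columns follow. In view of the sequence $0\to\QQ^*(1)\to V^*\otimes\OO(1)\to\E(1)\to0$, only $p=0,1$ contribute to the next two. The terms with $p=1$ are $\QQ$ and $\End\QQ$, whose cohomology on $\GG$ is $V$ and $\KK$ in degree zero. They inject into the terms with $p=0$, as there is no cohomology in degree $-1$. The last column follows from $0\to\End\E\to V\otimes\E\to T_\GG\to0$.
\end{proof}

As in \cite[\S5]{DFMR}, the column $\QQ^*(1)$ shows that $\rho$ is \'etale and injective on geometric points. So $\rho$ is an open immersion over $\ZZ$.

\subsection{The tangent space}\label{tangent}
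Let $U\in X_\omega$ and $Q=V/U$, and identify $U^*$ with $\bw^{r-1}U$. For $\lambda\in U^*$ the alternating form $B_\lambda=\omega(\lambda,\cdot,\cdot)$ descends to $Q$. Up to sign, the derivative of the section $\omega$ at $U$ is
\begin{equation}\label{derivative}
U^*\otimes Q\to Q^*,\qquad\lambda\otimes w\mapsto B_\lambda(w,\cdot).
\end{equation}
Its image is the annihilator of the common kernel of the forms $B_\lambda$.

\subsection{Topology}
Now let $\KK=\CC$. For general $\omega$ the next lemma is in \cite[\S3]{BFM}. Note that $d-k\ge2$.

\begin{lemma}\label{lefschetz}
For every $\omega\ne0$, the map $H^i(\GG,\ZZ)\to H^i(X_\omega,\ZZ)$ is bijective for $i\le d-k$. In particular $X_\omega$ is connected.
\end{lemma}

\begin{proof}
Consider the variety of flags $U\subset U'$ with $\dim U'=k$ and $\omega|_{U'}\ne0$. It is a bundle of affine spaces over $\GG\setminus X_\omega$, and a $\p^r$-bundle over an affine variety of dimension $k(q-1)$. So $\GG\setminus X_\omega$ has no homology above degree $k(q-1)+2r$. By duality, $H^i(\GG,X_\omega;\ZZ)=0$ for $i\le d-r$.
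\end{proof}

The smooth members of $\HH$ form a connected family. Hence Lemma \ref{lefschetz} holds for each of them, as does every identity between characteristic classes of $\E$ and of the tangent bundle that holds on a smooth $X_\omega$ of dimension $d$.

\begin{lemma}\label{members}
Let $X$ be a smooth member of $\HH$. Then $\Pic X=\ZZ h$ and $-K_X=kh$. The bundle $\E|_X$ is slope stable, has no higher cohomology, and has $h^0=N$.
\end{lemma}

\begin{proof}
We have $H^2(X,\ZZ)=\ZZ h$ and $c_1(X)=kh$, so $X$ is Fano and the first claim follows. Griffiths' vanishing theorem gives $H^i(\E)=0$ for $i>0$, and $\chi(\E)=N$.

A nonzero torsion free quotient of $\E$ is globally generated, so it is trivial or has $c_1\ge h$. If it were trivial, all $U\in X$ would contain a common nonzero vector. By dimension, $X$ would be $G(r-1,n)$, whose index is $n\ne k$. As $c_1(\E)=h$, stability follows.
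\end{proof}

\section{The Torelli theorem}\label{sect:torelli}

Let $\MM$ be the algebraic stack over $\ZZ$ of flat proper families of Gorenstein schemes with ample anticanonical sheaf.

\begin{theorem}\label{torelli}
Let $n\ge6$ and $3\le k\le n-2$. The morphism $[\RR/\PGL_N]\to\MM$ given by $\omega\mapsto X_\omega$ is an open immersion. In particular, for regular forms $\omega,\omega'$ over an algebraically closed field of any characteristic:
\begin{enumerate}[(i)]
\item every isomorphism $X_\omega\to X_{\omega'}$ is induced by a unique $g\in\PGL(V)$, and $g[\omega]=[\omega']$;
\item the automorphism group scheme of $X_\omega$ is the stabiliser of $[\omega]$ in $\PGL(V)$;
\item the deformations of $X_\omega$ are unobstructed, and all come from deformations of $\omega$.
\end{enumerate}
\end{theorem}

We first consider smooth complex varieties, and then forms of codimension at most one in $\RR$.

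\subsection{Uniqueness of the tautological bundle}

\begin{prop}\label{unique}
Let $f\colon X\to X'$ be an isomorphism between smooth members of $\HH$. Then $f^*\E\simeq\E$.
\end{prop}

\begin{proof}
Write $\E',\UU',\QQ'$ for the pull-backs by $f$. By Lemma \ref{members}, $c_1(\E')=h$.

\emph{Step 1: $\ch\E'=\ch\E$ in $H^*(X,\mathbb Q)$.} Let $\delta=\ch\E'-\ch\E$. The formula
\[
\ch T_X=(N+e^h)\ch\E-\ch(\End\E)-Ne^h
\]
holds for $\E'$ as well, so
\[
(N+e^h)\,\delta=\ch(\End\E')-\ch(\End\E).
\]
The right side has only components of even degree. Suppose that $\delta\ne0$, and let $\delta_j\in H^{2j}$ be its first nonzero component. Then $2\le j\le q$, because $c_1(\QQ),\dots,c_q(\QQ)$ determine $\ch\E$. In degree $j$ we find $N+1=r(1+(-1)^j)$. So $j$ is even and $N=2r-1$, whence $q=r-1$ and $r\ge5$. In degree $j+1$ we find $2r\delta_{j+1}+h\delta_j=0$.

Put $c_i=c_i(\QQ)$ and $\gamma_i=c_i(\QQ')-c_i$. From $\log(c(\QQ')/c(\QQ))=\sum(i-1)!\,\delta_i$ we get $\gamma_j=(j-1)!\,\delta_j$ and $\gamma_{j+1}-h\gamma_j=j!\,\delta_{j+1}$. Therefore
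\begin{equation}\label{divisible}
jh\gamma_j=2r(h\gamma_j-\gamma_{j+1}).
\end{equation}
We have $2j+2\le2r\le r^2-3r=d-k$. So, up to degree $2j+2$, the integral cohomology of $X$ and of $X'$ agrees with the polynomial ring $\ZZ[c_1,\dots,c_q]$. Since $f^*$ fixes $c_1,\dots,c_{j-1}$, it sends $c_j$ to $\pm c_j$ plus a polynomial in these classes.

If the sign is negative, the coefficient of $c_1c_j$ in \eqref{divisible} shows that $r$ divides $j$, although $j<r$. So $\gamma_j$ is a polynomial in $c_1,\dots,c_{j-1}$. For every such polynomial $\theta$,
\[
\int_X\gamma_j\theta=\int_{X'}c_j\theta-\int_Xc_j\theta=0.
\]
These polynomials span $H^{2j-2}(X)$, so $\gamma_j$ is primitive. Moreover $\int\gamma_j^2h^{d-2j}=0$. The Hodge--Riemann relations give $\gamma_j=0$, a contradiction.

\emph{Step 2.} Let $\pi\colon Z=\p(\UU)\times_X\p(\bw^{r-1}\UU')\to X$. The tautological classes $\xi,\zeta$ of the two factors are nef, and
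\[
K_Z=-r(\xi+\zeta)-h,\qquad R\pi_*\OO\big(K_Z+(r+1)(\xi+\zeta)\big)=\E\otimes\UU'.
\]
By Step 1, the top self-intersection of $\xi+\zeta$ can be computed as if $\UU'=\UU$. In that case it is positive: the map $Z\to\p(V)\times G(r-1,V)$ is generically injective, since a general line and a general hyperplane of $U$ span $U$. Thus $\xi+\zeta$ is big.

By the Kawamata--Viehweg theorem, $\E\otimes\UU'$ has no higher cohomology. So
\[
h^0(\E\otimes\UU')=\chi(\E\otimes\UU')=\chi(\End\E)=1.
\]
A nonzero map $\UU\to\UU'$ between stable bundles with the same rank and determinant is an isomorphism.
\end{proof}

\subsection{Forms in codimension one}

\begin{lemma}\label{codim}
Let $[\omega]$ be a geometric point lying over a point of codimension at most $1$ of the $\ZZ$-scheme $\RR$. Then $X_\omega$ is reduced, and $\omega(V)$ contains no $3$-dimensional space of decomposable forms.
\end{lemma}

\begin{proof}
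Fix $U$. As $\omega$ runs through the forms vanishing at $U$, the linear family $(B_\lambda)$ is arbitrary. A given $[w]\in\p(Q)$ lies in its common kernel under $r(q-1)$ independent conditions. By \S\ref{tangent}, the universal family is therefore smooth over $\RR$ outside a subset of codimension at least $(r-1)(q-1)\ge2$. By flatness, $X_\omega$ is generically smooth. Being Cohen--Macaulay, it is reduced.

Now fix $v\ne0$. Then $\omega(v)$ is an arbitrary element of $\bw^r(V/v)^*$, where the decomposable forms have codimension
\[
\sum_{i\ge2}\binom ri\binom{q-1}i\ge\binom r2\binom{q-1}2\ge r+q-1=n.
\]
So, in every characteristic, the pairs $([\omega],[v])$ with $\omega(v)$ decomposable form a set of dimension at most $\dim\p(\bw^kV^*)$. Hence the forms with a plane of such $[v]$ have codimension at least $2$.
\end{proof}

\subsection{Proof of Theorem \ref{torelli}}
Since $H^1(X_\omega,T_\GG)=0$, the embedding in $\GG$ extends along every infinitesimal deformation of $X_\omega$ (compare \cite{We}). As $\rho$ is an open immersion, $\RR\to\MM$ is smooth.

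Let $\II=\RR\times_\MM\RR$ be the scheme of triples $([\omega],[\omega'],f\colon X_\omega\xrightarrow{\sim}X_{\omega'})$. It is separated, and both projections to $\RR$ are smooth. It suffices to show that the natural map
\[
\iota\colon\PGL_N\times\RR\to\II
\]
is an isomorphism, for then $[\RR/\PGL_N]\to\MM$ is a smooth monomorphism.

The differential of $\iota$ relative to $\RR$ is the isomorphism $\mathfrak{pgl}(V)\to H^0(X_{\omega'},T_\GG)$. So $\iota$ is \'etale. If $g\in\GL(V)$ acts trivially on $X_\omega$, it induces an automorphism of $\E$. By Proposition \ref{coho} this is a scalar, and hence so is the action of $g$ on $H^0(\E)=V^*$. Therefore $\iota$ is an open immersion. Let $\II^\circ$ be its image.

At a generic point of $\II$ the residue field embeds in $\CC$, and both varieties are smooth. The isomorphism of Proposition \ref{unique} acts on $H^0(\E)=V^*$ by a linear map that induces $f$. So $\II^\circ$ is dense.

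Now let $z\in\II$ have codimension $1$. Its local ring $R$ is a discrete valuation ring, with uniformiser $t$. We have forms $\omega,\omega'$ and an isomorphism $f$ over $R$, and Lemma \ref{codim} applies to the reductions $\omega_0,\omega_0'$. Over the fraction field, $f$ is induced by a matrix $g$. After changing bases over $R$ on both sides, we may assume
\[
g^*x_i=t^{a_i}x_i,\qquad a_1\le\dots\le a_N,
\]
where $x_1,\dots,x_N$ is a basis of $V^*$. We claim that $a_1=a_N$, which gives $z\in\II^\circ$.

The line bundle $L=f^*\OO(1)\otimes\OO(-1)$ is trivial on the generic fibre, and $L^k$ is trivial because $f$ preserves dualising sheaves. A generator $s$ of $H^0(L)\simeq R$ is nonzero on the special fibre. This fibre is reduced, so $s^k\in H^0(\OO)=R$ is a unit. Thus $s$ trivialises $L$.

For an $r$-subset $I$ of $\{1,\dots,N\}$, let $x_I$ be the corresponding Pl\"ucker coordinate and let $a_I=\sum_{i\in I}a_i$. After rescaling $s$ by a unit, there is an integer $a$ such that
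\[
f^*x_I=t^{a_I-a}\,s\,x_I\qquad\text{for all }I.
\]
If $a_I<a$, then $x_I$ vanishes on $X_{\omega_0}$, so $x_I\in\omega_0(V)$ by Proposition \ref{coho}. Likewise $x_I\in\omega_0'(V)$ if $a_I>a$.

Suppose that $a_1<a_N$. For each $(r-1)$-subset $J\subset\{2,\dots,N-1\}$, one of the sets $I=J\cup\{1\}$ and $I=J\cup\{N\}$ has $a_I\ne a$. There are at least five such $J$. Replacing $f$ by its inverse if necessary, we find at least three sets with $a_I<a$. This condition is preserved when an index is lowered. So it holds for $\{1,\dots,r\}$, for $\{1,\dots,r-1,r+1\}$, and for one of
\[
\{1,\dots,r-1,r+2\},\qquad\{1,\dots,r-2,r,r+1\}.
\]
In both cases the three $x_I$ span a space of decomposable forms. This contradicts Lemma \ref{codim} and proves the claim.

So $\II\setminus\II^\circ$ has codimension at least $2$. Since $\II$ is regular and $\PGL_N$ is affine, the morphism $\II^\circ\to\PGL_N$ extends to $\II$. This gives a section of $\iota$, which is therefore surjective. \qed

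\begin{coro}\label{plucker}
Let $\omega$ be regular and let $M=\binom Nr$. The Hilbert scheme of $\p(\bw^rV)$ is smooth at $[X_\omega]$, of dimension $M(M-N)-1+\binom Nk-N^2$.
\end{coro}

\begin{proof}
By Proposition \ref{coho} and the Euler sequence, the tangent bundle of $\p(\bw^rV)$ has $h^1=0$ and $h^0=M(M-N)-1$ on $X_\omega$. So near $[X_\omega]$ the Hilbert scheme is smooth over $\MM$ with this relative dimension. By Theorem \ref{torelli}, $\MM_\KK$ is smooth there, of dimension $\binom Nk-N^2$.
\end{proof}

\section{Hilbert scheme}\label{sect:hilbert}

From now on $\KK=\CC$. For a symplectic space $(W,\sigma)$, let $IG(r,W)$ be the Grassmannian of isotropic $r$-spaces. On it $\QQ^*\simeq\UU^\perp$, so a $k$-form $\psi$ on $W$ gives a section of $(\UU^\perp/\UU)(1)$. We call its zero scheme $Z_\psi$. These sections generate the bundle, and forms divisible by $\sigma$ give the zero section. For $k=3$ and $n$ even, we write $F_\omega\subset\p(V)$ for the union of the lines of $X_\omega$. This is the fundamental locus of \cite{DFMR}.

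\begin{theorem}\label{hilbert}
Let $n\ge6$ and $3\le k\le n-2$. The smooth members of $\HH$ are exactly the following:
\begin{enumerate}[(i)]
\item the smooth $X_\omega$ with $\omega$ regular;
\item for $k=3$ and $n$ even, the images of these under projection from a point outside $F_\omega$ to a hyperplane;
\item for $k=4$ and $n$ odd, the smooth $Z_\psi\subset IG(3,V)$ of dimension $d$, for any symplectic form on $V$.
\end{enumerate}
The projections in (ii) are isomorphisms. No variety in (iii) is isomorphic to an $X_\omega$.
\end{theorem}

We first construct the two exceptional families, and then separate the proof according to the parity of $q$.

\subsection{The two symplectic families}

\begin{lemma}\label{projection}
Let $k=3$ and let $n$ be even. Let $\omega$ be regular and $[v_0]\notin F_\omega$. Choose $x\in V^*$ with $x(v_0)=1$, and write $\omega=x\w\sigma+\psi$, with $\sigma,\psi$ forms on $W=\ker x\simeq V/v_0$. Then $\sigma$ is symplectic, projection from $v_0$ maps $X_\omega$ isomorphically onto $X=Z_\psi\subset IG(2,W)$, and $X\in\HH$. Moreover:
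\begin{enumerate}[(a)]
\item every $2$-form on $W$ vanishing on $X$ is a multiple of $\sigma$;
\item every $\omega'\in\bw^3V^*$ with $X\subset X_{\omega'}$ is a multiple of $x\w\sigma$;
\item if $X\subset Z_{\psi'}$, then the section defined by $\psi'$ is a multiple of that defined by $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero vector of $\ker\sigma\subset W$ would span with $v_0$ a line of $X_\omega$. So $\sigma$ is symplectic. For $u_i=w_i+x_iv_0$ with $w_i\in W$, the equation $\omega(u_1,u_2,\cdot)=0$ reads
\[
\sigma(w_1,w_2)=0,\qquad\psi(w_1,w_2,\cdot)=\sigma(x_2w_1-x_1w_2,\cdot).
\]
This says that $\langle w_1,w_2\rangle\in Z_\psi$, and determines $x_1,x_2$ as regular functions. Rescaling $v_0$ by $t\to0$ gives a flat family with limit $X$, so $X\in\HH$.

The rest follows from Proposition \ref{coho}. A form as in (a) equals $\omega(v)$ with $\omega(v,v_0,\cdot)=0$, so $v\in\langle v_0\rangle$. In (b), write $\omega'=x\w\sigma'+\psi'$. Then $X_\omega\subset X_{\psi'}$, so $\psi'$ is a multiple of $\omega$ and hence zero, while (a) applies to $\sigma'$. In (c), $\psi'$ restricts on $X$ to a section of $\UU(1)\simeq\E$. As $H^0(X_\omega,\E)=V^*$, there is $y\in V^*$ such that $\psi'+y\w\sigma$ vanishes on $X_\omega$. This form is a multiple of $\omega$, and we restrict it to $W$.
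\end{proof}

\begin{lemma}\label{square}
Let $k=4$ and let $\sigma$ be a symplectic form on $V$. Then $X_{\sigma^2}=IG(3,V)$. If $\omega_t=\sigma^2+t^a\psi_t$ with $a\ge1$, then the flat limit of $X_{\omega_t}$ lies in $Z_{\psi_0}$. Every smooth $Z_\psi$ of dimension $d$ belongs to $\HH$, and every $Z_\psi$ is connected.
\end{lemma}

\begin{proof}
Identify $V^*$ with $V$ by $\sigma$. Up to a nonzero scalar, the section $\sigma^2$ of $\QQ^*(1)\subset V\otimes\OO(1)$ is the section $\sigma$ of $\bw^2\E\simeq\UU(1)\subset V\otimes\OO(1)$. This proves the first claim. It also shows that near a point of $IG(3,V)$, in a suitable frame, $\sigma^2=(s_1,s_2,s_3,0,\dots,0)$. Here the $s_i$ are local equations of $IG(3,V)$, and the first three vectors of the frame span $\UU(1)$ along it. For $t\ne0$, the equations of $X_{\omega_t}$ are
\[
s_i+t^a\psi_{t,i}=0\quad(i\le3),\qquad\psi_{t,j}=0\quad(j>3).
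\]
At $t=0$ they define $Z_{\psi_0}$, which therefore contains the limit and is nonempty. If $Z_{\psi_0}$ is smooth of dimension $d$, they define a smooth family near $t=0$, so $Z_{\psi_0}\in\HH$.

In particular the general $Z_\psi$ is connected. The universal zero scheme is irreducible, so all $Z_\psi$ are connected by Zariski's connectedness theorem.
\end{proof}

For the rest of the proof, $X$ is a smooth member of $\HH$. We choose a family over a disc with central fibre $X$ and with other fibres $X_{\omega_t}$, and let $[\omega]$ be the limit of $[\omega_t]$. Then $X\subset X_\omega$. The derivative \eqref{derivative} induces a map $\partial\omega\colon\N\to\QQ^*(1)$, where $\N$ is the normal bundle of $X$ in $\GG$.

\begin{lemma}\label{criterion}
If the forms $B_\lambda$ have no common kernel at some point of $X$, then $X=X_\omega$.
\end{lemma}

\begin{proof}
The map $\partial\omega$ is bijective at that point. Both bundles have determinant $\OO(q-1)$, so it is bijective everywhere. Thus $X$ is open in $X_\omega$, which is connected.
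\end{proof}

\subsection{Even $q$}
Let $P\to X$ be the bundle of hyperplanes $U'\subset U$. Let $\mu\colon P\to G(r-1,V)$ be the projection, and $\zeta$ the pull-back of the Pl\"ucker class. A general alternating form on the odd-dimensional space $V/U'$ has a kernel of dimension one. So $\mu$ is birational for a general member of $\HH$. As its degree is an intersection number, it is birational for $X$ too.

Since $\Pic P=\ZZ\zeta\oplus\ZZ h$, there is exactly one exceptional prime divisor $D$, and $\Pic P=\ZZ\zeta\oplus\ZZ D$. The ramification divisor is a multiple of $D$, and its class is
\[
K_P+N\zeta=2\left(\tfrac q2\zeta-h\right).
\]
Hence it equals $2D$.

We now work over the function field of $X$. Let $\alpha_\lambda\colon Q\to\N$ send $w$ to the class of $\lambda\otimes w$. The space $\lambda\otimes Q$ is tangent to the family of subspaces containing $U'=\ker\lambda$. So the ramification divisor is $\det\alpha_\lambda=0$, and $\det\alpha_\lambda$ is a scalar times the square of an \emph{irreducible} polynomial $f(\lambda)$ of degree $q/2$.

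Let $K\subset Q$ be the common kernel of the forms $B_\lambda=\pm\partial\omega\circ\alpha_\lambda$. Then $\alpha_\lambda$ maps $K$ into $\ker\partial\omega$, which has the same dimension. The map induced on the quotients is $\pm B_\lambda\colon Q/K\to(Q/K)^*$. So its determinant divides $f^2$, and is the square of a Pfaffian of degree $\frac12\dim Q/K$. It follows that $K=0$ or $K=Q$.

If $K=Q$, the contraction of $\omega$ with a general $U'\in G(r-1,V)$ vanishes, so $\omega=0$. Therefore $K=0$, and $X=X_\omega$ by Lemma \ref{criterion}.

\subsection{Congruences of lines for even $n$}
Let $k=3$ and $n=2m$. By Lemma \ref{members}, the spaces $H^0(\E)$ form a bundle of rank $N$ over the disc. A trivialisation of it embeds our family in $\GG$ again, moving each fibre with $t\neq0$ by a projectivity. The new central fibre $X^+\in\HH$ is \emph{nondegenerate}: its lines do not all lie in a hyperplane. Moreover $X$ is the image of $X^+$ under an endomorphism of $V$ whose kernel meets no line of $X^+$. These lines fill a hypersurface, by Step 1 below, so the kernel has dimension at most one.

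It is therefore enough to prove that $X=X_\omega$ when $X$ is nondegenerate. Let $P=\p(\UU|_X)$, let $\mu\colon P\to\p(V)$ be the projection, and let $\xi$ be the hyperplane class of $\p(V)$.

\medskip
\emph{Step 1: intersection numbers.} Put $y=2h-\xi$ and $J_i=\int_P\xi^{n-i}y^i$. A general alternating form on $V/v$ is nondegenerate, so $J_0=0$. We claim that $J(z)=\sum J_iz^i$ satisfies
\begin{equation}\label{series}
1+2J(z)\equiv\frac{1-3z}{1+3z}\left(\frac{1+z}{1-z}\right)^{N}\pmod{z^{n+1}}.
\end{equation}
Write the Chern roots of $\Omega_{\p(V)}$ as $(x_j-3\xi)/2$. In the point-line flag variety $\p(T_{\p(V)}(-2))$, the projective bundle relation is $\prod(y-x_j)/2=0$. The class of $P$ is $c_q(\QQ^*(h))$, and the sequence
\[
0\to\QQ^*(h)\to\Omega_{\p(V)}(\xi+h)\to\OO(y)\to0
\]
gives $y[P]=\prod(y+x_j)/2$. The push-forward to $\p(V)$ is computed by a residue in $h$, and $dh=dy/2$. So for $i\ge1$, the class $2J_i\xi^i$ is the coefficient of $z^i$ in $\prod(1+x_jz)/(1-x_jz)$. The Euler sequence now gives \eqref{series}. In particular, on $P$,
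\begin{equation}\label{numbers}
\xi^n=0,\qquad\xi^{n-1}h=m-1,\qquad\xi^{n-2}h^2=m(m-1).
\end{equation}

Thus $F=\mu(P)$ is an irreducible hypersurface $\{f=0\}$ whose degree $e$ divides $m-1$. By nondegeneracy, $e\ge2$. Also, no divisor of $P$ has an image of dimension less than $n-2$: its class would be killed by $\xi^{n-1}$ and by $\xi^{n-2}h$, hence zero.

\medskip
\emph{Step 2: the $2$-form $\omega(u)$ has rank at most $2e$ for $[u]\in F$.} Let $U\in X$ be general. Consider the pencil
\[
\epsilon_u\colon T_UX\to Q,\qquad\theta\mapsto\theta(u),\qquad u\in U.
\]
Its corank is that of $d\mu$ at $(U,[u])$. By Step 1, $d\mu$ has generic corank $1$, and corank at most $2$ outside codimension two. So $\epsilon_u$ has corank $1$ for general $u$, and at most $2$ for all $u\ne0$.

Choose a general basis $u_1,u_2$ of $U$. By Kronecker's normal form \cite[Ch.~XII]{Ga}, the pencil is the direct sum of three pencils, with targets $Q',Q^0,Q''$. The first has bases $\theta_0,\dots,\theta_a$ and $w_1,\dots,w_a$ with
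\[
\theta_i(u_1)=w_i,\qquad\theta_i(u_2)=w_{i+1},\qquad w_0=w_{a+1}=0.
\]
The second is invertible at $u_1$ and $u_2$, and has corank at most $1$ for all $u\ne0$. The third is the transpose of a block of the first kind.

In particular, a nonzero polynomial family of linear forms killing the image of $\epsilon_u$ has degree at least $\dim Q''-1$. The differential $df(u)$ is such a family, so $\dim Q''\le e$.

Define an endomorphism $A$ of $Q'\oplus Q^0$ by $Aw_i=w_{i+1}$ on $Q'$, and by $A=\epsilon_{u_2}\epsilon_{u_1}^{-1}$ on $Q^0$. Its eigenspaces are lines, so it has a cyclic vector $w$. Put $B_i=\omega(u_i,\cdot,\cdot)$. Tangent vectors to $X$ satisfy $B_1(\theta(u_2),\cdot)=B_2(\theta(u_1),\cdot)$, and so $B_1(A\,\cdot,\cdot)=B_2$ on $Q'\oplus Q^0$. As both forms are alternating, $A$ is self-adjoint for $B_1$.

Then $B_1(A^iw,A^jw)$ depends only on $i+j$, and vanishes by skew-symmetry. (This is the Lenard--Magri argument from integrable systems.) So $Q'\oplus Q^0$ is isotropic for $B_1$, of codimension at most $e$ in $Q$. The bound follows.

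\medskip
\emph{Step 3: the ranks.} For general $p=[u]\in F$ put $K_p=\ker\omega(u)$. This is a proper subspace of $V$, because $F$ spans $\p(V)$. We claim that
\begin{equation}\label{moving}
K_p\text{ is not constant along a general line of }X.
\end{equation}
Otherwise the rational map $(U,p)\mapsto K_p$ would contract the general fibres of both projections of $P$. These fibres avoid its indeterminacy locus, so the pull-back of the Pl\"ucker class would be zero. The map would then be constant, and $F\subset\p(K_p)$, which is absurd.

Let $2\nu$ be the generic rank of $\omega(v)$ on $\p(V)$, and $2\nu-2s$ its generic rank on $F$. Suppose that $s=0$. We argue as Duflo and Vergne do for coadjoint stabilisers. The rank of $\omega(u+tv)$ cannot exceed that of $\omega(u)$, so $\omega(K_p,K_p,v)=0$ for all $v$. Then $K_p\subset K_{p'}$ for all $p'\in\p(U)\subset\p(K_p)$, against \eqref{moving}. So $s\ge1$.

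The Pfaffians of size $2\nu$ vanish to order at least $s$ along $F$, so $\omega(v)^\nu=f(v)^s\eta(v)$ with $\eta$ polynomial. The contraction of $\eta(v)$ with $v$ is zero, so $\eta$ is not constant. Together with Step 2, this gives
\[
1\le\nu-se\le e+s-se=1-(e-1)(s-1).
\]
Hence $s=1$, $\nu=e+1$, and $\eta$ is linear.

If $e=m-1$, then $\dim K_p=3$. A common kernel vector $w\in Q$ of $B_1$ and $B_2$ would give $K_p=U+\langle w\rangle$ along $\p(U)$, against \eqref{moving}. So $X=X_\omega$ by Lemma \ref{criterion}.

\medskip
\emph{Step 4: the case $e<m-1$ does not occur.} In this case $m-1\ge2e\ge4$, so $n\ge10$. We use the following form of the Pl\"ucker relations \cite{EM}:
\begin{equation}\label{decomposable}
\begin{gathered}
\text{a form $\Psi$ of degree at least $3$ is decomposable}\\
\text{if all its contractions $\Psi(v)$ are.}
\end{gathered}
\end{equation}
As $\eta(v)$ is linear in $v$ and killed by $v$, it equals $\Psi(v)$ for a form $\Psi$ of degree $2e+3$. The top nonzero power of a $2$-form is decomposable, so $\Psi$ is decomposable. Its kernel $V_0$ has dimension $n-2e-2\le n-6$. For general $v$ we have $V_0\subset\ker\eta(v)=\ker\omega(v)$. Thus $\omega$ descends to $\bar V=V/V_0$.

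We claim that $\Sigma=\{U\in X\mid U\cap V_0\ne0\}$ has codimension at most $2$ in $X$. If not, then for a general plane $\Pi$ the smooth surface $S=\mu^{-1}(\Pi)$ avoids the preimage of $\Sigma$. On the normalisation of $F\cap\Pi$, the spaces $K_p/V_0$ extend to a subbundle $\bar K\subset\bar V\otimes\OO$ of rank $3$. Its Pl\"ucker coordinates are given by $\omega(u)^e$, so $\kappa=c_1(\bar K^*)$ satisfies $\deg\kappa\le e\deg\xi$.

On $S$ we have subbundles $\OO(-\xi)\subset\UU\subset\bar K$. Since $\bar K/\OO(-\xi)$ comes from a curve, its second Chern class $(\xi-h)(h-\kappa)$ vanishes. Hence $h^2=h\xi+h\kappa\le(e+1)h\xi$ on $S$. By \eqref{numbers} this says $m\le e+1$, a contradiction. The claim is proved.

It follows that $\mu^{-1}(\p(V_0))$ contains a subvariety of codimension $3$ in $P$. Its class is nonzero and is killed by $\xi^{n-6}$. Since $d-k=n-4\ge6$, this class is a cubic form $\sum c_j\xi^{3-j}y^j$ with rational coefficients. So $\sum_jc_jJ_{i+j}=0$ for $0\le i\le3$.

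In other words, there are polynomials $a\ne0$ and $b$, of degrees at most $3$ and $2$, with $aJ\equiv b\pmod{z^7}$. For $T=J/(1+J)$ we get
\[
(a+b)T\equiv b\pmod{z^7},\qquad a+b\ne0.
\]
By \eqref{series}, $T\equiv\tanh(p_1z+p_3z^3/3+p_5z^5/5)$ modulo $z^7$, where $p_i=N-3^i$. So $T\equiv T_1z+T_3z^3+T_5z^5$. The coefficients of $z^3,\dots,z^6$ in the congruence then force $T_1T_5=T_3^2$. But
\begin{align*}
45(T_1T_5-T_3^2)&=p_1^6-5p_1^3p_3+9p_1p_5-5p_3^2\\
&=n(n+1)(n+2)(n-6)(n^2-9n+44),
\end{align*}
which is positive for $n\ge10$. This settles the case $k=3$.

\subsection{Odd $q$ and $k\ge4$}
Here $q\ge5$, and we use induction on $k$ with $q$ fixed. For general $v\in V$, the subvariety $G(r-1,V/v)\subset\GG$ meets $X$ transversally, by Kleiman's theorem. The intersection $X_v$ is the limit of the nonempty schemes $X_{\omega_t(v)}$. So it is a smooth member of the component $\HH$ for $(k-1)$-forms on $V/v$. In particular the spaces $U\in X$ cover $V$, and $H^0(X,\E)=V^*$ by Lemma \ref{members}.

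If $X_v$ is of type (i), then $X_v=X_{\omega(v)}$ by Proposition \ref{coho}. At its points, the forms $B_\lambda$ with $\lambda(v)=0$ already have no common kernel, so $X=X_\omega$. We may therefore assume that the general $X_v$ is not of type (i).

\subsubsection{The case $k=4$}
Now $X_v$ is as in Lemma \ref{projection}, and its lines fill a hyperplane of $\p(V/v)$. So the planes contained in members of $X$ form a hyperplane section $\{\sigma=0\}$ of $G(2,V)$. All $U\in X$ are isotropic for $\sigma$.

By Lemma \ref{projection}(a), the form induced by $\sigma$ on $v^\perp/v$ is zero or symplectic. In the first case $\sigma=x\w y$. Then the independent sections $x,y$ generate a subsheaf of $\E$ of rank one and positive degree, against stability. So $\sigma$ is symplectic. By Lemma \ref{projection}(b), $\omega(v)$ is proportional to $\sigma^2(v)$ for all $v$. As $v\mapsto\sigma^2(v)$ is injective, $\omega$ is proportional to $\sigma^2$. This argument applies to every $4$-form vanishing on $X$.

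The tangent space $\sigma\w\bw^2V^*$ to the $\GL(V)$-orbit of $\sigma^2$ is complementary to the space of primitive forms. After moving our family by matrices tending to the identity, we may thus write $\omega_t=\sigma^2+t^a\psi_t$, with $\psi=\psi_0$ primitive and nonzero. Then $X\subset Z_\psi$ by Lemma \ref{square}. The primitive forms are an irreducible module for the symplectic group, so $\psi$ defines a nonzero section of $(\UU^\perp/\UU)(1)$.

By Lemma \ref{projection}(c), the zero scheme of this section on $IG(2,v^\perp/v)$ is $X_v$. Hence its derivative $\N_{X/IG(3,V)}\to(\UU^\perp/\UU)(1)$ is bijective along $X_v$. Both bundles have determinant $\OO(q-3)$, so it is bijective everywhere. As $Z_\psi$ is connected, $X=Z_\psi$.

Finally, suppose that a variety $X$ of type (iii) is isomorphic to some $X_{\omega'}$. By Proposition \ref{unique} and the equality $H^0(\E)=V^*$, we may assume $X=X_{\omega'}$. Since $\sigma^2$ vanishes on $X$, Proposition \ref{coho} gives $[\omega']=[\sigma^2]$. But $\sigma^2$ is not regular, because $\dim IG(3,V)=3q-3>d$.

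\subsubsection{The case $k\ge5$}
By induction it suffices to reach a contradiction for $k=5$. By the previous case, the $3$-spaces contained in members of $X$ form a hyperplane section $\{\tau=0\}$ of $G(3,V)$. Moreover, for general $v$, the form $\tau(v)$ is symplectic on $V/v$, and $\omega(v)$ is proportional to $\tau(v)^2$. The coefficients of $\omega(v)$ have no common factor, so
\[
\tau(v)^2=x(v)\,\omega(v)
\]
for a nonzero linear form $x$.

Choose a general $v_0$ with $x(v_0)=1$, and write $\tau=x\w\sigma+\tau'$, with $\sigma,\tau'$ forms on $\ker x\simeq V/v_0$. Then $\sigma$ is symplectic. For $v\in\ker x$, the equation $\tau(v)^2=0$ gives
\[
\tau'(v)^2=0,\qquad\sigma(v)\w\tau'(v)=0.
\]
By \eqref{decomposable}, $\tau'$ is decomposable. If it were nonzero, all the $\sigma(v)$ would lie in the span of its three factors, which is impossible. So $\tau=x\w\sigma$, and this form vanishes on every $U\in X$.

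Let $\Sigma\subset X$ be the zero locus of $x\in H^0(\E)$. It is disjoint from a general $X_v$. By Lemma \ref{lefschetz}, the restriction $H^i(X)\to H^i(X_v)$ is injective for $i\le4$, since this holds for the two Grassmannians. Hence $\Sigma$ has codimension at least $3$, and $H^1(X\setminus\Sigma,\OO)=H^1(X,\OO)=0$.

On $X\setminus\Sigma$, multiplication by $x$ gives an exact sequence
\[
0\to\OO\to\E\to\bw^2\E\to\bw^3\E.
\]
Therefore $\sigma=x\w y$ on $X$, for some $y\in H^0(\E)=V^*$. The nonzero $2$-form $\sigma-x\w y$ then vanishes on every $3$-space of the divisor $\{\tau=0\}$. This gives a nonzero section of $(\bw^2\UU^*)(-1)\simeq\UU$ on $G(3,V)$, which is impossible. The proof of Theorem \ref{hilbert} is complete. \qed

\bigskip
{\sc Problem.} Theorem \ref{hilbert} concerns limits inside $\GG$. For $k=3$, is every Fano manifold that is deformation equivalent to a smooth $X_\omega$ of dimension $n-1$ isomorphic to some $X_{\omega'}$? We do not settle this. The answer is positive for small deformations by Theorem \ref{torelli}, and for smooth limits inside $\GG$ by Theorem \ref{hilbert}. For $k=4$ and $n$ odd, the family (iii) shows that the corresponding statement is false.

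\begin{thebibliography}{DHOV}

\bibitem[BKM]{BKM} A. Bayer, A. Kuznetsov, E. Macr\`i, \emph{Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem[BM]{BM} V. Benedetti, L. Manivel, \emph{On the automorphisms of hyperplane sections of generalized Grassmannians}, arXiv:2110.00255.

\bibitem[BFM]{BFM} M. Bernardara, E. Fatighenti, L. Manivel, \emph{Nested varieties of K3 type}, arXiv:1912.03144.

\bibitem[DHOV]{DHOV} O. Debarre, F. Han, K. O'Grady, C. Voisin, \emph{Hilbert squares of K3 surfaces and Debarre--Voisin varieties}, J. \'Ec. polytech. Math. \textbf{7} (2020), 653--710.

\bibitem[DM]{DM} T. Dedieu, L. Manivel, \emph{On the automorphisms of Mukai varieties}, arXiv:2105.08984.

\bibitem[DFMR]{DFMR} P. De Poi, D. Faenzi, E. Mezzetti, K. Ranestad, \emph{Fano congruences of index $3$ and alternating $3$-forms}, Ann. Inst. Fourier \textbf{67} (2017), 2099--2165.

\bibitem[EM]{EM} M. Eastwood, P. Michor, \emph{Some remarks on the Pl\"ucker relations}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{63} (2000), 85--88.

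\bibitem[Fr]{Fr} A. Frassineti, \emph{Prime Fano fourfolds in classical and generalized Grassmannians}, arXiv:2609.09310.

\bibitem[Ga]{Ga} F. R. Gantmacher, \emph{The theory of matrices}, vol. 2, Chelsea, 1959.

\bibitem[IM]{IM} A. Iliev, L. Manivel, \emph{Severi varieties and their varieties of reductions}, J. reine angew. Math. \textbf{585} (2005), 93--139.

\bibitem[Mu]{Mu} S. Mukai, \emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$}, Proc. Nat. Acad. Sci. USA \textbf{86} (1989), 3000--3002.

\bibitem[PV]{PV} J. Piontkowski, A. Van de Ven, \emph{The automorphism group of linear sections of the Grassmannians $\mathbb G(1,N)$}, Doc. Math. \textbf{4} (1999), 623--664.

\bibitem[We]{We} J. Wehler, \emph{Deformation of varieties defined by sections in homogeneous vector bundles}, Math. Ann. \textbf{268} (1984), 519--532.

\end{thebibliography}

\end{document}
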